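# Repulsion-enhanced conduction in a one-dimensional random array of scatterers: exact bounds on the quantum dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that repulsion raises the conductivity and spatial dispersion of electrons in a one-dimensional random array. We prove this effect for the exact quantum dynamics of spin-polarized electrons in the thermodynamic limit, and show that it can be arbitrarily large. For Coulomb or Kelbg repulsion of large strength $g$, momentum correlations persist and the charge spreads ballistically for a time at least of order $(g\ln g)^{1/6}$. For the linear Coulomb law of one-dimensional electrostatics the effect is stronger. If the curvature $K$ of the random potential is below the squared plasma frequency $\omega_p^2$, there is a Drude peak whose width is exponentially small in $1/T$. As $T\to0$ it becomes a Drude weight of at least $1-K/\omega_p^2$ times that of the clean gas. Without interaction the Drude weight is zero.

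## I. Introduction

Independent electrons in a one-dimensional random potential are localized. Whether their mutual repulsion helps them to conduct is a long-standing question. Filinov et al. [1] studied it for a continuum gas with the Kelbg potential, a regularized Coulomb law. They reported that the repulsion raises the low-frequency conductivity and the spatial dispersion. Their evidence came from 30 to 50 particles followed over a finite time window, with the dynamics truncated at the first term of an iteration series.

At weak coupling, resummed perturbation theory has since predicted inelastic hopping above a critical temperature [2], and delocalization by energetic particles in the continuum [3]. Rigorous work has mainly addressed the opposite phenomenon, localization in lattice chains [4].

At strong coupling the gas is usually modelled as a pinned elastic crystal. The Larkin–Fukuyama–Lee argument [5], adapted to Coulomb forces by Maurey and Giamarchi [6], then gives an estimate of the pinning frequency. For the linear potential $-|x|$, a replica variational treatment finds a localized "Mott glass" [7], while the functional renormalization group finds that weak disorder leaves a gapped Wigner crystal [8]. Classical mean-field models of weakly pinned density waves slide without a threshold field [9]. Crystallization of the clean gas with the linear potential is a theorem [10]. We know of no controlled lower bound on the conductivity of the microscopic disordered gas.

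The Kelbg potential behaves like $1/|x|$ at long distances and like $\mathrm{const}-|x|$ at short ones. We give a bound for each law.

i) For the $1/|x|$ and Kelbg potentials, the conductivity at frequencies of order $(g\ln g)^{-1/6}$ exceeds that of the noninteracting gas by a factor that diverges with $g$ (Theorem 1). This frequency is the scale suggested by [5,6]. Here it is a proved bound, with all anharmonic, thermal and quantum effects included.

ii) For the linear potential, the interaction turns the Anderson insulator into an ideal conductor as $T\to0$ (Theorem 2). This holds at every coupling if the disorder is weak enough, and at every disorder strength in our class if the coupling is strong enough.

Section II collects the path-integral tools. Section III defines the models and their conductivity. Section IV states and proves the results, and Section V discusses their scope.

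## II. Path-integral bounds for time correlation functions

We set $\hbar=m=e=k_B=1$ and $\beta=1/T$. Thermal averages are written $\langle\cdot\rangle$ and disorder averages $\mathbb E$.

Consider $N$ particles with levels $E_a$ and Gibbs weights $p_a$. For an observable $A$, put $\delta A=A-\langle A\rangle$ and define the Kubo measure

$$
\nu_A=\frac1N\sum_{a,b}|\delta A_{ab}|^2\,\frac{p_a-p_b}{E_b-E_a}\,\delta_{E_b-E_a},
\tag{1}
$$

where the quotient means $\beta p_a$ if $E_a=E_b$. Its total mass is the isothermal susceptibility. The response of $A/N$ to a perturbation $-Ae^{\eta t}$ is $\int\omega^2(\omega^2+\eta^2)^{-1}d\nu_A$. Directly from (1),

$$
\int\omega^2d\nu_A=\frac{\langle[A,[H,A]]\rangle}{N},\qquad
\int\frac{\omega/2}{\sinh(\beta\omega/2)}\,d\nu_A=\frac{\langle\delta A(-i\beta/2)\,\delta A\rangle}{N}.
\tag{2}
$$

Thus equilibrium averages constrain the real-time dynamics.

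Let $Z[A]=e^{-\beta F[A]}$ be the partition function with potential energy $A$. We use the Peierls–Bogoliubov inequality

$$
F[A+A']\le F[A]+\langle A'\rangle_A
\tag{3}
$$

and the following form of the results of Brascamp and Lieb [11].

**Lemma 1.** *Take Dirichlet conditions on a bounded convex domain, and let $A_0,A_1,A_2$ be continuous and bounded below. If $A_1(X)+A_2(Y)\ge2A_0(\frac{X+Y}2)$ for all $X,Y$, then $F[A_1]+F[A_2]\ge2F[A_0]$. If $A_0$ is convex, its thermal position distribution is log-concave.*

*Proof.* With $n$ time slices of length $\epsilon=\beta/n$, the action of a closed path is $\sum_k[\,|X_{k+1}-X_k|^2/2\epsilon+\epsilon A(X_k)]$. The kinetic part is convex, so the three actions obey the same midpoint inequality as the potentials. The Prékopa–Leindler inequality gives $Z[A_1]Z[A_2]\le Z[A_0]^2$, and Prékopa's theorem gives log-concavity of the marginals. Let $n\to\infty$. ∎

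We also use three standard facts. For path measures, the first two follow from their finite-dimensional versions by the same discretization.

- **FKG inequality** [12]. For paths with one-body potentials and the constraint $x_1(\tau)<\dots<x_N(\tau)$, increasing functionals are positively correlated.
- **Concentration** [13]. Suppose the domain is convex and the Hessian of the action dominates a squared Hilbert norm. Then a functional that is 1-Lipschitz in this norm falls below its mean by $y$ with probability at most $e^{-y^2/2}$.
- **Borell's lemma** [14]. If a real variable $r$ is log-concave and $\mathbb P(|r|\le\epsilon)\ge3/4$, then $\mathbb P(|r|>y\epsilon)\le3^{-y/2}$ for $y\ge1$.

## III. Models and conductivity

The electrons are spin-polarized, and their mean spacing is the unit of length.

The scatterers are fixed. To place them, take a Poisson process and keep the points that have no other point within a given distance. Each retained point carries the same nonzero, compactly supported $C^3$ potential. Let $V$ be the total potential minus its mean. Then $V$ is stationary, $\mathbb EV=0$, and $|V^{(k)}|\le v_0$ for $0\le k\le3$ with a deterministic $v_0$. The value $V(x)$ depends only on the Poisson points within a fixed distance of $x$.

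We describe transport by

$$
D(\eta)=\eta\,\sigma(\eta),
$$

where $\sigma(\eta)$ is the current per unit field for a field proportional to $e^{\eta t}$. The clean gas has $D=1$, and $D(0^+)$ is the Drude weight. We compare three cases.

**Case 0: no interaction.** Here $D_0(\eta)=\int\eta^2(\eta^2+\omega^2)^{-1}d\mu_0$, where $\mu_0$ is the Kubo–Greenwood measure of the infinite gas at unit density.

**Case A: Coulomb or Kelbg repulsion.** Place an odd number $N$ of electrons on a ring of length $N$. Order them and put $x_{j+N}=x_j+N$. Each pair interacts along both arcs:

$$
H=\sum_j\Big[\frac{p_j^2}2+V(x_j)\Big]+gU,\qquad
U=\sum_{j=1}^N\sum_{m=1}^{N-1}u(x_{j+m}-x_j).
\tag{4}
$$

We assume that $u\ge0$ is convex and $C^2$ on $(0,\infty)$, and that $x^3u''(x)$ lies between two positive constants for $x\ge1/4$. This covers $u=1/x$. It also covers the Kelbg potential of any fixed width $\lambda$, for which $x^3u''=2[1-(1+y)e^{-y}]$ with $y=x^2/\lambda^2$.

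With $P=\sum_jp_j$, Kubo's formula reads $D(\eta)=1-\int\omega^2(\omega^2+\eta^2)^{-1}d\nu_P$.

The mass of $\nu_P$ tends to one, as the complex-flux argument of [15] shows. Since $N$ is odd, all path weights are positive. A vector potential $a$ multiplies paths of total displacement $wN$ by $e^{iawN}$, and expansion to second order gives $1-\nu_P(\mathbb R)=N\langle w^2\rangle/\beta$. An imaginary $a$ adds only an anti-Hermitian term and a constant to $H$. Hölder's inequality for traces then gives $\langle e^{awN}\rangle\le e^{\beta Na^2/2}$ for real $a$. Hence $\mathbb P(|w|\ge k)\le2e^{-Nk^2/2\beta}$, and the missing mass is exponentially small.

We put the missing mass at $\omega=0$, average over the disorder, and call the resulting probability measure $\mu$. The averaged conductivity and the normalized Kubo momentum correlation function are

$$
D(\eta)=\int\frac{\eta^2}{\eta^2+\omega^2}\,d\mu,\qquad \Phi(t)=\int\cos\omega t\,d\mu .
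\tag{5}
$$

The position dispersion of the total charge is

$$
\mathcal R^2(t)=\frac1N\,\mathbb E\Big\langle\Big(\int_0^tP(s)\,ds\Big)^2\Big\rangle
=\mathbb E\int\omega\coth\frac{\beta\omega}2\;\frac{1-\cos\omega t}{\omega^2}\,d\nu_P .
\tag{6}
$$

**Case B: linear repulsion.** The electrons move on the line with pair potential $-g|x|$, in the parabolic potential of a uniform neutralizing background. For $x_1<\dots<x_N$, put $\phi_j=x_j-j$. Up to a constant,

$$
H=\sum_j\Big[\frac{p_j^2}2+\frac{\omega_p^2}2\phi_j^2+V(j+\phi_j)\Big],\qquad\omega_p^2=2g,
\tag{7}
$$

with Dirichlet conditions where neighbours meet.

Let $M=\sum_j\phi_j$, and let $\chi(\eta)=\int\omega^2(\omega^2+\eta^2)^{-1}d\nu_M$ be its response to an applied field $E$. The mean electrostatic force per electron is the internal field $E-\omega_p^2M/N$. As usual in a Coulomb system, the conductivity is the ratio of the current to this field:

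$$
D(\eta)=\frac{\eta^2\chi(\eta)}{1-\omega_p^2\chi(\eta)} .
\tag{8}
$$

For $V=0$ this gives $D=1$. A pinned crystal has $\omega_p^2\chi(0^+)<1$ and hence $D\propto\eta^2$.

## IV. Results

### A. The noninteracting gas

The reference case follows from standard spectral theory.

**Proposition.** *For every $T>0$, $D_0(\eta)\to0$ as $\eta\to0$.*

*Proof.* The potential is nonconstant and has a finite range of dependence. By Kotani's theorem, $h=p^2/2+V$ almost surely has no absolutely continuous spectrum. Its singular spectrum is simple [16].

The atom $\mu_0(\{0\})$ is a weighted trace per unit length of the squared time average of $p$. Cut off the energy and average over $[-t,t]$. The limit $t\to\infty$ exists by the mean ergodic theorem. It is self-adjoint and commutes with $h$, so it is a real function of $h$. It is also odd under complex conjugation, so it vanishes. Thus $\mu_0(\{0\})=0$. ∎

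The response at $T>0$ is a positive average over Fermi energies of the responses at $T=0$. The Drude weight therefore also vanishes at $T=0$ for almost every Fermi energy.

### B. Momentum correlations and position dispersion for Coulomb and Kelbg repulsion

**Theorem 1.** *In case A there are constants $g_0$ and $C_*$, depending only on $u$ and the law of $V$, such that for $g\ge g_0$ and $0<T\le\sqrt g$,*

$$
\limsup_{N\to\infty}\int\omega^2d\mu\le\Omega^2:=C_*(g\ln g)^{-1/3}.
\tag{9}
$$

*Consequently, for all $t$ and all $\eta>0$, up to errors that vanish as $N\to\infty$,*

$$
\Phi(t)\ge1-\frac{\Omega^2t^2}2,\qquad
D(\eta)\ge\frac{\eta^2}{\eta^2+\Omega^2},\qquad
\mathcal R^2(t)\ge Tt^2\Big(1-\frac{\Omega^2t^2}{12}\Big).
\tag{10}
$$

At $\eta=\Omega$ the conductivity is at least half the largest value permitted by (5). At fixed temperature and disorder, the Proposition gives

$$
\frac{\sigma(\Omega)}{\sigma_0(\Omega)}\ge\frac1{2D_0(\Omega)}\longrightarrow\infty\qquad(g\to\infty).
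$$

The bounds (10) follow from (9) by Jensen's inequality, the Taylor bounds on the cosine, and $\omega\coth(\beta\omega/2)\ge2T$. We now prove (9). In this subsection, $c$ and $C$ denote positive constants that depend only on $u$ and the law of $V$.

**Step 1. Reduction to a free energy.** By (2), the second moment is $N^{-1}\mathbb E\langle\sum_jV''(x_j)\rangle$. This is Hopfield's sum rule [17].

Put $W=V''-V$, so that $\mathbb EW=0$ and $|W|,|W'|\le2v_0$. Write $W(X)=\sum_jW(X_j)$ for a configuration $X$. Apply (3) twice, and use that $V$ has zero mean in the disorder-independent clean state. This gives

$$
N\int\omega^2d\mu\le F[gU]-\mathbb EF[gU-W].
\tag{11}
$$

**Step 2. Reduction to a classical optimization.** Let $\mathcal C=\{x_1<\dots<x_N<x_1+N\}$ and $\bar x=N^{-1}\sum_jx_j$. Cyclic relabelling raises $\bar x$ by one. Hence the bounded convex set $\mathcal C_\xi=\mathcal C\cap\{\xi<\bar x<\xi+1\}$ is a fundamental domain for the electrons on the ring. Let $Z_\xi$ be the partition function with Dirichlet conditions on $\mathcal C_\xi$.

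The partition of unity $\sin^2\pi\bar x+\cos^2\pi\bar x=1$ has kinetic (IMS) localization error $\pi^2/2N$. The min–max principle therefore gives

$$
Z[gU-W]\le e^{\beta\pi^2/2N}\big(Z_0[gU-W]+Z_{1/2}[gU-W]\big),\qquad Z[gU]\ge Z_\xi[gU].
$$

The last quantity does not depend on $\xi$.

Following the infimal-convolution method of [13], define

$$
B(X,Y)=U(X)+U(Y)-2U\Big(\frac{X+Y}2\Big)\ge0,\qquad
\Gamma(Y)=\sup_{X\in\mathcal C}\big[W(X)-gB(X,Y)\big].
$$

The function $\Gamma$ is bounded and locally Lipschitz. It depends only on the gaps $r_j=Y_{j+1}-Y_j$.

Lemma 1 applies with $A_1=gU-W$, $A_2=gU+\Gamma$ and $A_0=gU$. Together with (3), it gives $F_\xi[gU]-F_\xi[gU-W]\le\langle\Gamma\rangle_0$. Here $\langle\cdot\rangle_0$ is the clean Dirichlet average, whose gap distribution is independent of $\xi$ and of the disorder. Thus

$$
N\int\omega^2d\mu\le\langle\mathbb E\,\Gamma\rangle_0+T\ln2+\frac{\pi^2}{2N}.
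\tag{12}
$$

It remains to bound the energy that a classical deformation of a fixed configuration $Y$ can gain.

**Step 3. Gaps in the clean gas.** Put $S=\sum_jr_j^3$ and $b=\#\{j:r_j<1/2\}$. We claim that, for large $g$,

$$
\langle S\rangle_0\le CN,\qquad\langle b\rangle_0\le N/g .
\tag{13}
$$

The centre of mass separates in $\mathcal C_\xi$, so the gaps are cyclically symmetric. Each gap is log-concave by Lemma 1.

Write $R_{jm}=Y_{j+m}-Y_j$, and note that $\sum_jR_{jm}=mN$. The excess of $U$ over its value on the lattice is therefore a sum of nonnegative terms:

$$
\tilde U=\sum_{j,m}\big[u(R_{jm})-u(m)-u'(m)(R_{jm}-m)\big].
$$

By (3), $\frac g2\langle\tilde U\rangle_0\le F_\xi[g\tilde U]-F_\xi[0]$.

To bound the first free energy from above, confine the particles to equally spaced boxes of width $\epsilon=g^{-1/4}$. There $\tilde U\le CN\epsilon^2$, and each box has partition function at least $\epsilon\,e^{-\beta\pi^2/\epsilon^2}/(2\sqrt{\pi\beta})$. For the second, $|\mathcal C_\xi|=N^N/N!$ gives $Z_\xi[0]\le e^N(2\pi\beta)^{-N/2}$. Hence

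$$
g\langle\tilde U\rangle_0\le CN(\sqrt g+T\ln g)\le CN\sqrt g\,\ln g .
$$

The terms with $m=1$ now give $\mathbb P(|r_j-1|>g^{-1/5})\le Cg^{-1/10}\ln g\le1/4$. Borell's lemma yields (13).

**Step 4. Smoothing the deformation.** Fix $X$ and $Y$. Put

$$
\varphi_j=X_j-Y_j,\qquad \tau_m=\frac1m\sum_j|\varphi_{j+m}-\varphi_j|,\qquad R'_{jm}=X_{j+m}-X_j .
$$

Split $B=\sum_mB_m$ according to the index $m$ in (4). Each $B_m$ is a sum of nonnegative terms.

If $R\ge1/2$ and $0<R'<R$, the bound on $u''$ over $[R/2,R]$ gives

$$
u(R)+u(R')-2u\Big(\frac{R+R'}2\Big)\ge c\,\frac{(R-R')^2}{R^3}.
$$

Since $\sum_j(R_{jm}-R'_{jm})=0$, we have $m\tau_m=2\sum_j(R_{jm}-R'_{jm})_+$. At most $b$ indices $j$ have $R_{jm}<1/2$. Also $\sum_jR_{jm}^3\le m^3S$. The Cauchy–Schwarz inequality gives

$$
\tau_m\le b+C\sqrt{mB_mS}.
$$

Let $m_0=\lfloor g^{1/6}\rfloor$. Some $m\le m_0$ satisfies $mB_m\le B/\ln m_0$, since otherwise $\sum_mB_m>B$. This is where the long range of the force enters. For this $m$,

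$$
\tau_m\le b+C\sqrt{SB/\ln g},\qquad\tau_1\le b+C\sqrt{SB}.
\tag{14}
$$

Define $\psi_j=m^{-1}\sum_{i=0}^{m-1}\varphi_{j+i}$. Its cyclic total variation is $\mathrm{TV}(\psi)=\tau_m$, and $\sum_j|\psi_j-\varphi_j|\le m_0\tau_1$. Therefore

$$
W(X)\le W(Y+\psi)+2v_0m_0\tau_1 .
\tag{15}
$$

**Step 5. Passing to integer paths.** For $s,s'\in[0,1)$ and integer $k$, set

$$
W_j(k)=W(Y_j+s+\lceil k/2\rceil)+\mathbf 1_{k\text{ even}}\,W'(Y_j+s+s'+k/2).
$$

Take $k_j=\lfloor\psi_j-s\rfloor+\lfloor\psi_j-s-s'\rfloor$. Then $\lceil k_j/2\rceil=\lfloor\psi_j-s\rfloor$, and $k_j$ is even exactly when $s'$ is at most the fractional part of $\psi_j-s$. Consequently

$$
\int_0^1W_j(k_j)\,ds'=W(Y_j+\psi_j),\qquad\iint\mathrm{TV}(k)\,ds\,ds'\le2\tau_m .
$$

For $\kappa>0$, define

$$
\Xi=\sup_k\Big[\sum_jW_j(k_j)-\kappa\,\mathrm{TV}(k)\Big],
$$

where $k$ runs over $N$-periodic integer paths. Then $W(Y+\psi)\le\iint\Xi\,ds\,ds'+2\kappa\tau_m$. Insert this and (14) into (15), subtract $gB$, and maximize over $B\ge0$:

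$$
\Gamma(Y)\le\iint\Xi\,ds\,ds'+C(\kappa+m_0)\,b+\frac{CS}g\Big(\frac{\kappa^2}{\ln g}+m_0^2\Big).
\tag{16}
$$

**Step 6. Bounding $\Xi$.** We first show that for every path $k$, every set $A$ of indices and every real $\theta$,

$$
\mathbb E\exp\Big(\theta\sum_{j\in A}W_j(k_j)\Big)\le\exp\big(C\theta^2|A|+C|\theta|(\mathrm{TV}(k)+b)\big).
\tag{17}
$$

Put $z_j=Y_j+k_j/2$, $\zeta_j=z_j-j/4$ and $d_j=\max_{i\le j}\zeta_i-\zeta_j$, with indices running over $\mathbb Z$. The sequence $d_j\ge0$ is periodic. If $d_{j+1}=0$, it does not increase at that step. If $d_{j+1}>0$, then

$$
d_{j+1}-d_j\le-\tfrac14+\tfrac12\mathbf 1_{r_j<1/2}+\tfrac12|k_{j+1}-k_j| .
$$

Summing over a period shows that at most $2(\mathrm{TV}(k)+b)$ indices have $d_j>0$. We bound their terms by $|W_j|\le4v_0$.

The other points $z_j$ are separated by at least $1/4$ on the ring. Each $W_j(k_j)$ is centred and depends only on the disorder near $z_j$. These terms therefore split into a bounded number of families, each consisting of independent variables. The inequalities of Hölder and Hoeffding give (17).

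We now use chaining [18]. Fix an integer $\ell$ and let $N\ge2^\ell$. For $0\le i\le\ell$ and $0\le j<N$, define the sampled path $k^{(i)}_j=k_{2^i\lfloor j/2^i\rfloor}$. Its variation $v_i$ is at most $\mathrm{TV}(k)$. Write $\sum_jW_j(k_j)=\sum_{i=0}^\ell J_i$, where

$$
J_i=\sum_j\big[W_j(k_j^{(i)})-W_j(k_j^{(i+1)})\big]\quad(i<\ell),\qquad J_\ell=\sum_jW_j(k_j^{(\ell)}).
$$

Each $J_i$ is determined by $k^{(i)}$. For $i<\ell$ it has at most $2^iv_i$ nonzero terms. By (17) and the Cauchy–Schwarz inequality,

$$
\mathbb E\,e^{2^{-i/2}J_i}\le\exp\big(C_1v_i+C2^{-i/2}b+C\,\mathbf 1_{i=\ell}\,N2^{-\ell}\big)
$$

for some constant $C_1$.

Paths that differ by a constant multiple of $2N$ are equivalent, and $k^{(i)}$ has at most $N2^{-i}$ free increments. With $\lambda_i=\ell-i+1$, it follows that

$$
\sum_{k^{(i)}}e^{-\lambda_iv_i}\le2N\exp\big(4N2^{-i}e^{-\lambda_i}\big).
$$

For any random variables, $\mathbb E\sup_\alpha y_\alpha\le\theta^{-1}\ln\sum_\alpha\mathbb Ee^{\theta y_\alpha}$. Taking $\theta=2^{-i/2}$ gives

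$$
\mathbb E\sup_{k^{(i)}}\big[J_i-(C_1+\lambda_i)2^{i/2}v_i\big]
\le Cb+2^{i/2}\big[\ln2N+4N2^{-i}e^{-\lambda_i}+C\,\mathbf 1_{i=\ell}\,N2^{-\ell}\big].
$$

Choose $\kappa=\sum_{i=0}^\ell(C_1+\lambda_i)2^{i/2}$, which is comparable to $2^{\ell/2}$. Summing over $i$, and using $\sqrt2<e$, we obtain

$$
\mathbb E\,\Xi\le C\big(N/\kappa+\kappa b+\kappa\ln2N\big).
\tag{18}
$$

Finally, choose $\ell$ so that $\kappa$ is comparable to $(g\ln g)^{1/3}$. Equations (13), (16) and (18) give

$$
\langle\mathbb E\,\Gamma\rangle_0\le CN(g\ln g)^{-1/3}+C\kappa\ln2N .
$$

With (12), this proves (9). ∎

### C. The Drude peak for linear repulsion

Let $K$ be a deterministic upper bound on $-V''$.

**Theorem 2.** *In case B, suppose that $\Delta^2:=\omega_p^2-K>0$. Take $T>0$ and $0<\Delta'<\Delta$ such that*

$$
a:=\frac{\omega_p^2}{\Delta\Delta'}\,e^{-(\Delta-\Delta')/2T}<1 .
$$

*For each $\eta>0$,*

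$$
D(\eta)\ge(1-a)\,\frac{\Delta'^2}{\omega_p^2}\,\frac{\eta^2}{\eta^2+a\Delta'^2}-o(1),
\tag{19}
$$

*where the error tends to zero in probability as $N\to\infty$. In particular, taking the limits in the order $N\to\infty$, $T\to0$, $\eta\to0$, the Drude weight is at least $1-K/\omega_p^2$.*

The condition $K<\omega_p^2$ is the single-valuedness criterion of classical mean-field pinning [9].

For $\Delta'=\Delta/2$, the right side of (19) is a Drude form whose width is of order $\omega_pe^{-\Delta/8T}$. At fixed $T$ and large $g$, the gas therefore conducts within a constant factor of the clean gas down to frequencies $e^{-c\sqrt g/T}$.

In the proof, constants may depend on $T$, $g$ and the law of $V$. They do not depend on $N$ or on the realization.

**Step 1. Decay in imaginary time.** Let

$$
\gamma(\tau)=\frac{\cosh\Delta(\beta/2-\tau)}{2\Delta\sinh(\beta\Delta/2)},\qquad0\le\tau\le\beta,
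$$

be the periodic Green function of $-\partial_\tau^2+\Delta^2$. We claim that the covariance in the path measure obeys

$$
N^{-1}\,\mathrm{Cov}\big(M(\tau),M(0)\big)\le\gamma(\tau).
\tag{20}
$$

For $h>0$, compare two measures. The first is the path measure tilted by $e^{hM(0)}$. The second is the untilted measure with every path translated by $f=h\gamma$. This translation preserves the ordering.

Since $(-\partial_\tau^2+\omega_p^2)f=h\delta(\tau)+Kf$, the density of the first measure relative to the second is proportional to

$$
\exp\sum_j\int_0^\beta\big[-Kf\,x_j-V(x_j)+V(x_j-f)\big]d\tau .
$$

The derivative of the bracket with respect to $x_j$ is $-\int_{x_j-f}^{x_j}(K+V'')\le0$. The density is thus decreasing. The FKG inequality gives $\langle M(\tau)\rangle_h\le\langle M(\tau)\rangle+Nh\gamma(\tau)$, and $h\downarrow0$ proves (20).

Integration over $\tau$ shows that $\chi_T:=\nu_M(\mathbb R)\le\Delta^{-2}$. Setting $\tau=\beta/2$ and using (2) gives

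$$
\nu_M(|\omega|<\Delta')\le\frac{\sinh(\beta\Delta'/2)}{\Delta\Delta'\sinh(\beta\Delta/2)}\le\frac a{\omega_p^2}.
\tag{21}
$$

**Step 2. Perfect screening on average.** A static field $h$ moves the centre of every parabola in (7) by $h/\omega_p^2$. Moving the centres back translates $V$, which leaves its law unchanged. Hence $\mathbb E\langle M\rangle_h=\mathbb E\langle M\rangle+Nh/\omega_p^2$. The bound $\chi_T\le\Delta^{-2}$ holds for every $h$, so we may differentiate:

$$
\mathbb E\chi_T=\omega_p^{-2}.
\tag{22}
$$

**Step 3. Perfect screening in each large sample.** We show that

$$
\mathrm{Var}\,\chi_T\le C/N .
\tag{23}
$$

Write $\|\phi_j\|=\sup_\tau|\phi_j(\tau)|$. Parts (a) to (c) use only $|V|,|V'|\le v_0$ and $V''\ge-K$.

*(a) Each $\|\phi_j\|$ has a Gaussian tail, uniformly in $j$ and $N$.*

First let $V=0$, and let $\Pi$ be the Gaussian law of a single closed path. Let $q_n$ be the probability that $n$ independent paths satisfy all the constraints $\phi_k<\phi_{k+1}+1$.

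The ratio $q_{n+1}/q_n$ is the mean of a decreasing functional of the last path of an $n$-chain. Adding a particle on the left multiplies the weight by an increasing functional. By FKG, the ratios are therefore nonincreasing. Since $q_n\ge q^n$ with $q=\Pi(\|\phi\|<1/2)$, every ratio is at least $q$. The last path of any chain thus has density at most $1/q$ relative to $\Pi$.

By FKG again, $\phi_j$ is stochastically below the last path of the chain $1,\dots,j$. This bounds the upper tail, and reflection bounds the lower tail. For $V\ne0$, the comparison used in Step 1 places the measure stochastically between the clean measures translated by $\pm v_0/\omega_p^2$.

*(b) $\mathbb P(\|\phi_j\|,\|\phi_{j+1}\|<1/4)\ge c$.*

Choose an integer $n$ such that $\mathbb P(\|\phi_i\|>n)\le1/4$ for all $i$. With probability at least $1/2$, the paths $j-2n$ and $j+1+2n$, where present, have norm at most $n$. Condition on them. The paths between them are then independent paths conditioned on the ordering.

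For $0\le i<2n$, confine path $j-i$ to within $1/4$ of $i/2$, and path $j+1+i$ to within $1/4$ of $-i/2$. These tubes satisfy all the constraints. Each has probability bounded below, because $V$ is bounded.

*(c) If $A$ depends on paths with labels at most $j_0$, and $A'$ on paths with labels at least $j_0+R$, then*

$$
|\mathrm{Cov}(A,A')|\le Ce^{-cR}\,\|A\|_{L^4}\|A'\|_{L^4}.
\tag{24}
$$

We use the swapping argument [19]. Take two independent copies of the system. Call the bond $(j,j+1)$ open if its four paths all have norm less than $1/2$.

Let $\vartheta\ge0$ be a Lipschitz cutoff, equal to one below $1/4$ and zero above $1/2$. Sum $\vartheta$ of the largest of the four norms over the $R$ intervening bonds. By (b), this sum has mean at least $cR$. It is $C\sqrt R$-Lipschitz for the squared norm $\sum\int(\dot\phi^2+\Delta^2\phi^2)\,d\tau$, which the Hessian of the action dominates. By concentration, the probability that no bond is open is at most $e^{-cR}$.

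If some bond is open, exchange the two copies to the right of the first such bond. This preserves the measure and the set of open bonds. It fixes the difference of $A$ between the copies and reverses that of $A'$. Only the event with no open bond therefore contributes to the covariance, and Hölder's inequality gives (24).

*(d) Proof of (23).*

Resample the Poisson points in the unit cell $i$. This changes $V$ by a bounded function $\delta V$ supported near $i$. All the interpolating potentials $V+y\,\delta V$, $0\le y\le1$, satisfy the hypotheses of (a) to (c).

Let $\bar\phi_j$ be the time average of $\phi_j$, and put $f_l=\int\delta V(x_l)\,d\tau$. Since $\chi_T=(\beta/N)\sum_{j,k}\mathrm{Cov}(\bar\phi_j,\bar\phi_k)$,

$$
\partial_y\chi_T=-\frac\beta N\sum_{j,k,l}\langle\delta\bar\phi_j\,\delta\bar\phi_k\,\delta f_l\rangle .
$$

By (a), $\|f_l\|_{L^8}\le Ce^{-c|l-i|}$. Apply (24) across the larger of the two gaps between $j$, $k$ and $l$. The sum over $j$ and $k$ is then at most $Ce^{-c|l-i|}$.

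Resampling thus changes $\chi_T$ by at most $CN^{-1}\sum_{l=1}^Ne^{-c|l-i|}$. The Efron–Stein inequality [20] bounds the variance by the sum over $i$ of the squares of these changes. This proves (23).

**Step 4. Conclusion.** By (22) and (23), $\omega_p^2\chi_T\to1$ in probability.

By (2), $\int\omega^2d\nu_M=1$. Jensen's inequality then gives $\chi(\eta)\le\chi_T/(1+\eta^2\chi_T)$. The denominator in (8) is therefore positive with probability tending to one.

Splitting the frequency integral at $\Delta'$ and using (21),

$$
\chi_T-\chi(\eta)=\int\frac{\eta^2}{\omega^2+\eta^2}\,d\nu_M\le\frac a{\omega_p^2}+\frac{\eta^2}{\Delta'^2}\,\chi(\eta).
$$

Hence $\omega_p^2\chi(\eta)\ge(1-a)/(1+\eta^2/\Delta'^2)-o(1)$. The expression (8) increases with $\chi$, and substitution gives (19).

As $T\to0$, $a$ tends to zero. Letting $\eta\to0$ and then $\Delta'\uparrow\Delta$ gives the stated Drude weight. ∎

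The optical gap found in [8] concerns the response to the applied field, which has a plasma gap even without disorder. In our proof, this gap combines with perfect screening to force a zero-frequency pole in the conductivity.

## V. Conclusion

The enhancement reported in [1] is a property of the exact quantum dynamics of the infinite system, and it can be arbitrarily large. With Coulomb or Kelbg repulsion, nearly all of the conductivity sum rule collapses to frequencies of order $(g\ln g)^{-1/6}$ or below. With linear repulsion, a finite fraction collapses into an exponentially narrow peak, which becomes a true Drude weight as $T\to0$. In both cases the mechanism is collective motion of the electrons, and no inelastic hopping is needed.

The results have definite limits. They concern spin-polarized electrons and quenched, smooth, finite-range scatterers, whereas [1] included spin and thermally equilibrated charged scatterers. Theorem 1 requires large $g$, and we prove no matching lower bound on the second moment. Theorem 2 requires bounded curvature and does not cover the Gaussian disorder of [7,8]. Neither theorem decides whether $\sigma(0^+)>0$ at a fixed positive temperature.
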